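# Access, rank and select on LZ77-compressed strings, by deleting array entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Belazzougui et al. on access, rank and select in space bounded by the LZ77 size. We write the answers to each kind of query in an array, and one lemma reduces reading that array to reading a short subsequence of it. A subsequence of a string is a string, so it can be packed. A subsequence of a sorted array is sorted, so it can be Elias–Fano coded. The proof uses no tree, grammar, hashing or predecessor search, and rank and select run the same code.

## 1. The theorem

Let $S[1..n]$ be a string over $[1..\sigma]$, where $n\ge 2$ and $2\le\sigma\le n^{O(1)}$. The query $\mathrm{rank}_a(i)$ counts the occurrences of $a$ in $S[1..i]$, and $\mathrm{select}_a(j)$ returns the position of the $j$th $a$. We use a word RAM with $\Theta(\log n)$-bit words, and extracted substrings are returned packed into words. Logarithms are binary unless a base is shown.

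Let $z$ be the number of phrases in the LZ77 parse of $S$. We need just one property, shared by all the usual variants of the parse: a phrase without its last symbol is empty or also occurs at an earlier starting position.

For an integer $r$ with $2\le r\le n$, put

$$\rho=\max\Bigl\{2,\ \frac{n\log\sigma}{z\log n}\Bigr\},\qquad h=\lceil\log_r\rho\rceil .$$

**Theorem 1.**

- **(a)** $S$ can be stored in $O(zrh\log n)$ bits so that any substring of length $m$ can be extracted in $O\bigl(h\,(1+m\log\sigma/\log n)\bigr)$ time.
- **(b)** With $O(\sigma zrh\log n)$ bits, rank and select take $O(h)$ time.
- **(c)** For every constant $\epsilon>0$, with $O(\sigma zn^\epsilon)$ bits, rank and select take $O(1)$ time and extraction takes $O(1+m\log\sigma/\log n)$ time.

This is the main theorem of Belazzougui et al. [1, Theorem 4], except that they allow $O(h\log\log n)$ time for select. Like their theorem, it concerns space and query time, not construction time.

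Rounding $\log_r\rho$ up to $h$ loses nothing. If $r\le\rho$, then $h\le 2\log_r\rho$. If $r>\rho$, use $\lceil\rho\rceil$ in place of $r$. Then $h=1$, and (a) takes $O(z\rho)=O(zr\log_r\rho)$ words.

## 2. Previous proofs and what is new

**Block trees.** The original proof [1], with journal version [2], adapts the block graphs of [3]. It builds a tree of marked and unmarked blocks. Rank needs sampled counts and a three-case rule for passing from an unmarked block to a pair of marked ones. Select needs its own rule and a predecessor search at every level, with different predecessor structures for (b) and (c). Kociumaka, Navarro and Prezza [4] later bounded the size of block trees in terms of substring complexity.

**String attractors.** Kempa and Prezza [5] gave a cleaner structure for extraction, with blocks placed around the $\gamma\le z$ positions of a string attractor. Prezza [6] extended it to partial sums and reduced rank and select to those. This removes the predecessor searches and gives $O(\log_r(n/\gamma))$ time in $O(\sigma\gamma r\log_r(n/\gamma))$ words.

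Prezza's is the simplest earlier treatment of rank and select that I know, but its bounds do not imply the theorem of [1]. For a binary de Bruijn string and $r=2$, they give rank in $O(\log\log n)$ time and $O(n\log\log n)$ bits. The theorem requires $O(1)$ time and $O(n)$ bits.

**Grammars.** Duyster and Kociumaka [7] gave trade-offs for all three queries on run-length grammars. Combined with the grammar of size $O(z\log\rho)$ from [4], these give the bounds of Theorem 1, including select in $O(h)$ time, and faster extraction of long substrings. That route uses recompression, several grammar transformations, fusion trees, and Elias–Fano coding at the leaves.

**This paper.** The contribution is the proof; I claim no new bound. It rests on two choices.

1. *Work with the arrays of answers.* Up to additive constants, the rank and select arrays repeat just as $S$ does. Both queries become reading one array entry, and each step of that is one table lookup and two additions. The case analyses of [1] and [6] disappear, as do the four kinds of stored sums in [6].
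2. *Make each level a subsequence of the original array.* A block and its neighbour are then contiguous, so a pointer is just a shift. More importantly, the last level for rank or select is one sorted array. Its Elias–Fano code fits the space bound, which gives the word packing missing from [6] without the machinery of [7].

The ingredients have precedents. Levels of block pointers come from [1, 3], the attractor property from [5], and its transfer to select from [6]. Gagie, Navarro and Prezza [8] use pointers with additive corrections to access suffix arrays. Deleting the text far from phrase boundaries is the kernel idea of hybrid indexes [9]. Storing the symbols around block borders comes from [1], and Elias–Fano coding [10, 11] is used for this problem in [7]. Everything needed is proved below.

## 3. The proof

Put $t=\lceil\log_\sigma n\rceil$ and $\ell_k=t\,r^k$. Then $t$ symbols occupy $O(\log n)$ bits, and $r^h\ge\rho$ gives

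$$n\le z\,t\,r^h=z\,\ell_h. \tag{1}$$

### 3.1 The arrays of answers

For each symbol $a$, define the nondecreasing arrays

$$R_a[i]=\mathrm{rank}_a(i)\quad(1\le i\le n),\qquad P_a[j]=\mathrm{select}_a(j)\quad(1\le j\le R_a[n]).$$

Their entries lie in $[0..n]$.

A *window* is a nonempty contiguous part of an array. A *copy* of a window is a window of the same length whose entries differ from the corresponding ones by a single constant. For strings we require that constant to be $0$. A set of positions, called *anchors*, is an *anchor set* of an array if every window has a copy in the array that contains an anchor.

For example, take $S=\mathtt{abaababa}$, so that $R_{\mathtt a}=(1,1,2,3,3,4,4,5)$ and $P_{\mathtt a}=(1,3,4,6,8)$. The repeat $S[6..8]=S[1..3]$ gives the copies $R_{\mathtt a}[6..8]=R_{\mathtt a}[1..3]+3$ and $P_{\mathtt a}[4..5]=P_{\mathtt a}[1..2]+5$.

**Lemma 2.** Each of $S$, $R_a$ and $P_a$ has an anchor set of size at most $z$.

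*Proof.* Let $\Gamma$ be the set of last positions of phrases. A window of $S$ that avoids $\Gamma$ lies in a phrase without its last symbol, so it also occurs earlier. Hence the leftmost occurrence of every substring meets $\Gamma$, and $\Gamma$ is an anchor set of $S$.

If $S[i..j]=S[i+d..j+d]$, then $R_a$ has the same increments on these two intervals. So $R_a[i+d..j+d]$ is a copy of $R_a[i..j]$, and $\Gamma$ is also an anchor set of $R_a$.

Finally, take a window $P_a[u..v]$, and let $i=P_a[u]$ and $j=P_a[v]$. Choose an occurrence $S[i+d..j+d]$ of $S[i..j]$ that contains some $p\in\Gamma$. It begins and ends with $a$, so the positions of its $a$'s form the window $P_a[u'..v']$, where $u'=R_a[i+d]$ and $v'=R_a[j+d]$. This window equals $P_a[u..v]+d$, and $u'\le R_a[p]\le v'$ because $R_a$ is nondecreasing. Thus $\{R_a[p]:p\in\Gamma\}\setminus\{0\}$ is an anchor set of $P_a$. ∎

### 3.2 Deleting entries

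**Lemma 3.** Let $A$ be an array of length at most $n$ with an anchor set of size at most $z$. There are subsequences $A_0,\dots,A_h$ of $A$, with $A_h=A$ and $|A_k|\le 3z\ell_k$, such that the following holds for every $k<h$. If $A_{k+1}$ is cut from left to right into *pieces* of length $\ell_k$, the last possibly shorter, then every piece has a copy in $A_k$.

*Proof.* Cut $A$ from left to right into *$k$-blocks* of length $\ell_k$, the last possibly shorter. For $k<h$, obtain $A_k$ from $A$ by deleting every $k$-block that neither contains an anchor nor is adjacent to a $k$-block that does. Then $|A_k|\le 3z\ell_k$. For $k=h$ this bound follows from (1).

Every $(k+1)$-block is a union of $k$-blocks, so $A_{k+1}$ is $A$ with zero or more $k$-blocks deleted. Each piece of $A_{k+1}$ is therefore a $k$-block of $A$, and has a copy in $A$ that contains an anchor. This copy has length at most $\ell_k$, so it lies within the anchor's $k$-block and that block's neighbours. It thus survives as a window of $A_k$. ∎

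Let $A$ be $S$, $R_a$ or $P_a$. By Lemma 3, for the $j$th piece of $A_{k+1}$ there is a pair $T[k,j]=(d,c)$ such that

$$A_{k+1}[x]=A_k[x+d]+c\qquad\text{for every position $x$ in that piece.} \tag{2}$$

Here $|d|,|c|\le n$, and $c=0$ if $A=S$. For each $k$ there are at most $3z\ell_{k+1}/\ell_k=3zr$ pieces, so the table $T$ takes $O(zrh\log n)$ bits.

By (2), the following loop computes $A[x]$ using only $T$ and one entry of $A_0$.

```
s ← 0
for k = h−1 down to 0:
    (d, c) ← T[k, ⌈x/ℓ_k⌉];   x ← x + d;   s ← s + c
return A_0[x] + s
```

It remains to store $A_0$, which has at most $3zt$ entries.

### 3.3 Storing what is left

**Proof of (a).** Take $A=S$. Then $A_0$ is a string, which we pack into $O(z\log n)$ bits. For every $k<h$ and every cut between consecutive pieces of $A_{k+1}$, we also store the $t$ symbols on each side of the cut, or as many as exist. This adds $O(\log n)$ bits per entry of $T$.

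Consider a window $A_{k+1}[x..y]$ of length at most $t$. If it crosses the cut after the piece containing $x$, we read it from the symbols stored there. Otherwise it lies in one piece, so by (2) it equals $A_k[x+d..y+d]$, and we continue in $A_k$. In $A_0$ we read it directly. This takes $O(h)$ time in total. A substring of length $m$ consists of $\lceil m/t\rceil\le 1+m\log\sigma/\log n$ such windows. ∎

**Proof of (b).** Take $A=R_a$ or $A=P_a$. As a subsequence of $A$, the array $A_0$ is nondecreasing with entries in $[0..n]$. We store its Elias–Fano code with modulus $q=r^h$, which has two parts:

- the remainders $A_0[x]\bmod q$, in $\lceil h\log r\rceil\le rh$ bits each;
- a bit string $H$ with 1s exactly at the positions $x+\lfloor A_0[x]/q\rfloor$.

These positions strictly increase with $x$, and by (1) they are at most $3zt+n/q\le 4zt$. So $H$ can be stored in $O(zt)$ bits with constant-time select. (This is the textbook structure for uncompressed bit strings [12]; the appendix recalls a proof.) We can then compute

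$$A_0[x]=q\cdot\bigl(\mathrm{select}_1(H,x)-x\bigr)+(A_0[x]\bmod q)$$

in constant time. The code takes $O(zt\cdot rh)=O(zrh\log n)$ bits, and the loop reads $A[x]$ in $O(h)$ time. Doing this for all $2\sigma$ arrays $R_a$ and $P_a$ proves (b). ∎

**Proof of (c).** We may assume $\epsilon\le1$. Take $r=\lceil n^{\epsilon/2}\rceil$ in (a) and (b). Since $\rho=O(n)$, we have $h=O(1)$, and $r\log n=O(n^\epsilon)$. ∎

**Remark.** LZ77 was used only to find an anchor set of $S$, that is, a string attractor [5]. The same proof therefore gives Theorem 1 with $z$ replaced throughout by the size of any string attractor of $S$.

## Appendix: select on an uncompressed bit string

This standard fact is included only to make the paper self-contained.

**Fact.** A bit string $H$ of length $M\ge2$ can be stored in $O(M)$ bits so that the position of its $j$th 1 can be found in constant time.

*Proof.* Cut $H$ into chunks of $b=\lceil\frac12\log M\rceil$ bits, padding the last with 0s. Store the number of 1s before each chunk, and a table of the answers to all rank and select queries on all $b$-bit strings. This takes $O((M/b)\log M+2^b b^2)=O(M)$ bits. It gives constant-time rank, and works for any bit string of length at most $M$.

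Also store the list $L$ of the indices of the chunks that contain a 1. Finally, store with rank support the bit string $C$ in which $C[j]=1$ exactly when the $j$th 1 of $H$ is the first 1 in its chunk. Both take $O(M)$ bits.

The $j$th 1 of $H$ lies in chunk $L[\mathrm{rank}_1(C,j)]$. Subtract from $j$ the number of 1s before that chunk, and finish with one table lookup. ∎
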